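\documentclass[abstracton,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Dynamics of the heat semigroup on non-amenable coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The purpose of this paper is to prove that the fundamental group alone can force chaotic behavior of the $L^p$ heat semigroup. We consider a normal covering of a compact manifold whose deck group is acylindrically hyperbolic, or is discrete and Zariski dense in a semi-simple Lie group of non-compact type. For every Riemannian metric on the base and all large $p$, certain shifts of the $L^p$ heat semigroup on the covering are shown to be subspace chaotic. It follows that the universal covering of a compact manifold of non-positive curvature has this behavior if and only if it is not flat. We also prove that, for each $p>2$, every finitely generated non-amenable group is the deck group of a covering of a compact surface with such a behavior.\\

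\noindent{\em Keywords:} $L^p$ heat semigroup, chaotic semigroups, Riemannian coverings, acylindrically hyperbolic groups, Poisson boundary, amenability.
\end{abstract}

\section{Introduction}

The purpose of this paper is to prove that the chaotic behavior of $L^p$ heat semigroups, which Ji and Weber \cite{JW} found on symmetric spaces of non-compact type, requires neither a symmetric metric nor a condition on the curvature. Let $M$ be a compact manifold (always without boundary). Suppose that $\pi_1(M)$ is acylindrically hyperbolic, or is discrete and Zariski dense in a semi-simple Lie group of non-compact type. Then for \emph{every} Riemannian metric on $M$ there are $c_1,c_2>0$ such that $\e^{-t(\Delta-c)}$ is subspace chaotic on $L^p(\widetilde M)$ whenever $c_1/p<c<c_2$ (Theorem \ref{main}). The first class of groups contains all non-elementary hyperbolic and relatively hyperbolic groups, and the second one contains the lattices of higher rank.

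Ji and Weber contrasted spaces of non-compact type with euclidean spaces. We extend this dichotomy to all compact manifolds of non-positive curvature: subspace chaos occurs on the universal covering if and only if the manifold is not flat (Corollary \ref{npc}). It also occurs for every metric on every compact $3$-manifold whose fundamental group is not virtually polycyclic (Corollary \ref{three}). If one is allowed to choose the base, then any finitely generated non-amenable deck group and any $p>2$ will do (Theorem \ref{all}). This includes groups without free subgroups.

The results of \cite{JW} were strengthened to chaos on the whole of $L^p$ by Sarkar \cite{Sa} for Damek--Ricci spaces, by Pramanik and Sarkar \cite{PS} for symmetric spaces, and by Biswas and Sarkar \cite{BS} for negatively curved harmonic manifolds. For locally symmetric spaces of finite volume see \cite{JW2}. In these papers the eigenfunctions are explicit, being built from spherical functions or Eisenstein series. For general groups there are strong results on non-real spectra of convolution operators, see Samei and Wiersma \cite{SW} and Omland \cite{Om}. These do not provide eigenfunctions in $\ell^p$ with $p<\infty$, which is what chaos requires.

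Our main new tool is Proposition \ref{key}. It says that on an acylindrically hyperbolic group the discrete heat equation can be solved approximately backwards in time, with bounded loss in the supremum norm, once the data have been averaged. The proof uses the description of the Poisson boundary by Maher and Tiozzo \cite{MT}. For linear groups we use Le Page's spectral gap theorem instead, and for arbitrary non-amenable groups a theorem of Kashin. As in \cite{JW}, the step from eigenfunctions to chaos is made with the criterion of \cite{DSW,BM}.

The results for arbitrary metrics concern large $p$ and small $c$, whereas on symmetric spaces all $p>2$ and all large $c$ are allowed. We do not know whether Theorem \ref{main} holds for every non-amenable group.

\section{Preliminaries}

\subsection{Heat semigroup on $L^p$ spaces}

Throughout, $X$ is a connected complete Riemannian manifold and $\Gamma$ is a discrete cocompact group of isometries of $X$. The main example is a normal covering of a compact manifold, but fixed points are allowed. The group $\Gamma$ is finitely generated and quasi-isometric to $X$. We write $|g|$ for a word length on a finitely generated group, and $q$ for the exponent conjugate to $p$.

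Let $\Delta=-\mathrm{div}\,\mathrm{grad}$. The heat kernel $h_t$ is positive, symmetric and $\Gamma$-invariant, and it has mass one. It defines a strongly continuous contraction semigroup $\e^{-t\Delta_p}$ on $L^p(X)$ for $1\le p<\infty$. By the Gaussian upper bounds (see \cite[Chapter 5]{Da}) and the semigroup law, $\e^{-\Delta}$ maps $L^p$ to $L^2$ if $p\le2$, and
\begin{equation}\label{moment}
 \sup_x\int_X h_t(x,y)\,\e^{\mathrm{dist}(x,y)}\,dy\le C\e^{Ct}.
\end{equation}

\subsection{Chaotic semigroups}

\begin{definition}
A strongly continuous semigroup on a Banach space is {\em chaotic} if it has a dense orbit and a dense set of periodic points. It is {\em subspace chaotic} if its restriction to some closed invariant subspace other than $\{0\}$ is chaotic.
\end{definition}

By an {\em $L^p$ family at $c\in\R$} we mean an analytic map $F:\Omega\to L^p(X)$, defined on a disc $\Omega\subset\C$ with center $c$ and not identically zero, such that $\Delta_pF(\lambda)=\lambda F(\lambda)$ for all $\lambda\in\Omega$. The criterion of Desch, Schappacher, and Webb \cite{DSW}, in the form due to Banasiak and Moszy\'nski, gives the following.

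\begin{theorem}[{\cite[Criterion 3.3]{BM}}]\label{crit}
If there is an $L^p$ family $F$ at $c$, then $\e^{-t(\Delta_p-c)}$ is chaotic on the closed span of $F(\Omega)$.
\end{theorem}

\begin{definition}
The manifold $X$ has {\em property \textup{(E)}} if there are $c_1,c_2>0$ such that an $L^p$ family at $c$ exists whenever $2<p<\infty$ and $c_1/p<c<c_2$.
\end{definition}

We also need a standard lemma. For its second part cf.\ \cite{Fi}.

\begin{lemma}\label{onto}
Let $S$ be a bounded operator on a Banach space which is not injective. Assume that every $f$ has a preimage of norm at most $\kappa\|f\|$.
\begin{itemize}
\item[\textup{(a)}] If $\|S'-S\|\le1/(4\kappa)$, then $S'$ is onto and not injective.
\item[\textup{(b)}] There is an analytic map $F$, defined near $0$, with $F(0)\ne0$ and $SF(z)=zF(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f_0$ be a unit vector in $\ker S$. By successive approximation, every $f$ has an $S'$-preimage of norm at most $\frac43\kappa\|f\|$. Hence $S'u=S'f_0$ for some $u$ with $\|u\|\le\frac13$, which proves (a). For (b) choose $f_k$ with $Sf_{k+1}=f_k$ and $\|f_k\|\le\kappa^k$, and put $F(z)=\sum z^kf_k$.
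\end{proof}

\subsection{Random walks}\label{walks}

In this subsection $\Gamma$ is a finitely generated non-amenable group. Let $\mu$ be a symmetric probability measure on $\Gamma$ with full support and with $\sum\mu(g)\e^{t|g|}<\infty$ for some $t>0$. We denote its convolution powers by $\mu^j$, and the random walk by $W_j=g_1\cdots g_j$, where the $g_i$ are independent with law $\mu$. By Kesten's theorem, the operator
$$Pf(x)=\sum_g\mu(g)f(xg)$$
has norm less than one on $\ell^2(\Gamma)$. In particular the walk is transient and $G=\sum_{j\ge0}\mu^j$ is finite.

The group $\Gamma$ is {\em acylindrically hyperbolic} \cite{Os} if it has a Cayley graph $(Y,d)$, for a possibly infinite generating set, with the following properties. The graph is Gromov hyperbolic, its boundary $\partial Y$ has more than two points, and for every $r$ there are $D$ and $C$ such that
\begin{equation}\label{acyl}
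 \#\{g\in\Gamma: d(x,gx)\le r,\ d(y,gy)\le r\}\le C\qquad\text{whenever } d(x,y)\ge D.
\end{equation}

\begin{theorem}[{\cite[Theorems 1.1, 1.2, 1.5]{MT}}]\label{mt}
In this situation $W_j$ converges almost surely to a point $\xi\in\partial Y$, whose law $\nu$ has no atoms. The quotients $d(e,W_j)/j$ converge almost surely to a constant $\ell>0$, and $(\partial Y,\nu)$ is the Poisson boundary of $\mu$.
\end{theorem}

Thus $\xi$ generates the tail $\sigma$-algebra of $(W_j)$ up to null sets, see \cite{KV}. We have $\mu*\nu=\nu$, so that $d(w\nu)/d\nu\le1/\mu(w)$. Reverse martingale convergence, applied to $\PP(W_1=w\mid W_j,W_{j+1},\dots)$, gives
\begin{equation}\label{ratio}
 \frac{\mu^{j-1}(w^{-1}W_j)}{\mu^j(W_j)}\longrightarrow\frac{d(w\nu)}{d\nu}(\xi)\quad\text{in }L^1(\PP),\qquad w\in\Gamma.
\end{equation}

We recall some hyperbolic geometry, which is valid without local compactness \cite{Va}. The sign $\approx$ means equality up to an additive error bounded in terms of $Y$. Let $(\cdot|\cdot)_x$ be the Gromov product on $Y\cup\partial Y$. We put $\beta_\xi(x,y)=2(y|\xi)_x-d(x,y)$, which measures how much closer $y$ is to $\xi$ than $x$ is. Then $|\beta_\xi(x,y)|\le d(x,y)$, and for $\eta\ne\xi$ in $\partial Y$
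\begin{equation}\label{buse}
 \beta_\xi(x,z)\approx\beta_\xi(x,y)+\beta_\xi(y,z),\qquad
 (\eta|\xi)_z\approx(\eta|\xi)_e-\tfrac12\big(\beta_\eta(e,z)+\beta_\xi(e,z)\big).
\end{equation}
Distinct points $\eta,\xi\in\partial Y$ are joined by a {\em line}, i.e.\ a map $\gamma:\R\to Y$ with $d(\gamma(s),\gamma(t))\approx|s-t|$. It satisfies $d(x,\gamma)\approx(\eta|\xi)_x$ and $\beta_\xi(\gamma(s),\gamma(t))\approx t-s$. We equip $\partial Y$ with a visual metric, which is comparable to $\e^{-\kappa(\eta|\xi)_e}$ for some $\kappa>0$.

A subgroup of $\SL_d(\R)$, $d\ge2$, is {\em strongly irreducible} if it preserves no finite union of non-zero proper subspaces. It is {\em proximal} if one of its elements has a simple eigenvalue which exceeds all the others in modulus. The next theorem is due to Furstenberg and Le Page.

\begin{theorem}[{see \cite[Part A, Chapters III and V]{BL}}]\label{lepage}
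Let $\Gamma$ act on $\R^d$ through a strongly irreducible proximal subgroup of $\SL_d(\R)$. Then there is a unique $\mu$-stationary probability measure $\nu$ on the projective space, and
$$\chi=\sum_g\mu(g)\int\log\frac{\|gv\|}{\|v\|}\,d\nu([v])>0.$$
On the space of H\"older functions of any sufficiently small exponent, the operator $f\mapsto\sum\mu(g)f(g\,\cdot)$ has $1$ as a simple isolated eigenvalue, with spectral projection $f\mapsto\int f\,d\nu$.
\end{theorem}

\section{Dynamics of the heat semigroup}

\begin{theorem}\label{main}
Let $X$ be a connected complete Riemannian manifold with a discrete cocompact group of isometries $\Gamma$. Assume one of the following.
\begin{itemize}
\item[\textup{(a)}] $\Gamma$ is acylindrically hyperbolic. More generally, $\Gamma/N$ is acylindrically hyperbolic for a normal subgroup $N\cong\Z^k$, $k\ge0$, whose centralizer has finite index.
\item[\textup{(b)}] There is a homomorphism $\Gamma\to\SL_d(\R)$, $d\ge 2$, with finite kernel whose image is discrete, strongly irreducible and proximal.
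\end{itemize}
Then $X$ has property \textup{(E)}. In particular, there are $c_1,c_2>0$ such that
$$\e^{-t(\Delta_p-c)}:L^p(X)\to L^p(X)$$
is subspace chaotic whenever $2<p<\infty$ and $c_1/p<c<c_2$.
\end{theorem}

Condition (b) holds for every Zariski dense discrete subgroup of a connected semi-simple Lie group with trivial center and without compact factors. Indeed, such a Lie group has a faithful irreducible proximal representation, and the restriction to a Zariski dense subgroup is strongly irreducible and proximal, see \cite[Chapter 6]{BQ}.

We first transfer the problem to $\Gamma$. This is a variant of the discretization of Lyons and Sullivan \cite{LS}, based on the splitting method of \cite{AN}, which keeps track of the eigenvalue.

\begin{proposition}\label{disc}
There are $\alpha\in(0,\frac12]$, $t,\lambda_*>0$ and symmetric probability measures $\pi_k$ on $\Gamma$, with $\pi_1$ of full support, such that the following holds.
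\begin{itemize}
\item[\textup{(i)}] The series $\mu_\lambda=\alpha\sum_{k\ge0}(1-\alpha)^k(1+\lambda)^{k+1}\pi_k$ is analytic in $|\lambda|<\lambda_*$ with values in $\ell^1(\Gamma,\e^{t|g|})$.
\item[\textup{(ii)}] Put $P_\lambda f(x)=\sum\mu_\lambda(g)f(xg)$, and let $0<c<\lambda_*$. If $\lambda\mapsto\varphi_\lambda\in\ell^p(\Gamma)$ is analytic near $c$, with $\varphi_c\neq0$ and $P_\lambda\varphi_\lambda=\varphi_\lambda$, then $X$ has an $L^p$ family at $c$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mathcal F$ be a bounded Borel set whose translates partition $X$ up to a null set. Let $\Pi$ be the operator which averages over each tile $g\mathcal F$. We identify its range in $L^p(X)$ with $\ell^p(\Gamma)$.

The kernel $\int_0^\infty\e^{-s}h_s\,ds$ of $K=(1+\Delta)^{-1}$ is bounded below on $\mathcal F\times\mathcal F$. For small $\alpha$ the operator $R=K-\alpha\Pi$ therefore has a strictly positive, symmetric, $\Gamma$-invariant kernel. As $R1=1-\alpha$, its norm on every $L^p$ is at most $1-\alpha$. Moreover $(1-\alpha)^{-k}\Pi R^k\Pi$ is the Markov operator of a symmetric probability measure $\pi_k$, and $\pi_1$ has full support.

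By (\ref{moment}) and Jensen's inequality, the kernel of $K$ has a uniformly bounded exponential moment of some small order. Since $R^k\le K^k$, we get $\sum_g\pi_k(g)\e^{t_0|g|}\le C^{k+1}$ for some $t_0>0$. For $t<t_0$, Jensen's inequality bounds the moment of order $t$ by $C^{(k+1)t/t_0}$. This gives (i) for small $t$ and $\lambda_*$.

For (ii) put
$$F(\lambda)=\alpha\big((1+\lambda)^{-1}-R\big)^{-1}\varphi_\lambda=\alpha\sum_{k\ge0}(1+\lambda)^{k+1}R^k\varphi_\lambda .$$
Then $\Pi F(\lambda)=P_\lambda\varphi_\lambda=\varphi_\lambda$. Hence $F(c)\ne0$ and
$$(1+\lambda)^{-1}F(\lambda)=RF(\lambda)+\alpha\Pi F(\lambda)=KF(\lambda),$$
that is, $\Delta_pF(\lambda)=\lambda F(\lambda)$.
\end{proof}

The measure $\mu=\mu_0$ satisfies the assumptions of Section \ref{walks}. The total mass of $\mu_\lambda$ is
\begin{equation}\label{mass}
 m(\lambda)=\frac{\alpha(1+\lambda)}{1-(1-\alpha)(1+\lambda)}=1+\frac\lambda\alpha+O(\lambda^2).
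\end{equation}

\subsection{Acylindrically hyperbolic groups}

A kernel $Q$ on $\Gamma\times\Gamma$ acts on functions by $Qf(y)=\sum_zQ(y,z)f(z)$.

\begin{proposition}\label{key}
Let $\Gamma$ be finitely generated and acylindrically hyperbolic, and let $\mu$ and $P$ be as in Section \ref{walks}. There are $C_1,L\ge1$ such that, for every $\varepsilon>0$ and all sufficiently large $n$, some kernel $Q\ge0$ satisfies
$$\|Q\|_{\infty\to\infty}\le C_1,\qquad \Big\|P^{2n}Q-\frac1n\sum_{j=1}^nP^j\Big\|_{\infty\to\infty}\le\varepsilon,$$
and $Q(y,z)=0$ for $|y^{-1}z|>Ln$.
\end{proposition}

It is essential that $C_1$ does not depend on $\varepsilon$. On a regular tree one can fix an end $\zeta$ and average over the points of the ray from $y$ to $\zeta$ whose distance to $y$ lies between $\ell n$ and $2\ell n$. If $y=W_{2n}$, these points roughly retrace the first $n$ steps of the walk. In general the ray is replaced by the following sets. A similar use of acylindricity is made in \cite{MT}.

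\begin{lemma}\label{markers}
There are open sets $V_1,V_2$ covering $\partial Y$, open sets $U_1,U_2\subset\partial Y$ with $\nu(U_i)>0$, and a constant $C_0$, such that the sets
$$Z(\eta,\xi)=\{z\in\Gamma:(z^{-1}\eta,z^{-1}\xi)\in(V_1\times U_1)\cup(V_2\times U_2)\}$$
satisfy
$$\#\{z\in Z(\eta,\xi):\beta_\xi(x,z)\in I\}\le C_0(|I|+1)$$
for all $\eta,\xi\in\partial Y$, all $x\in\Gamma$ and all intervals $I$.
\end{lemma}

\begin{proof}
Take $\omega_1\ne\omega_2$ in the support of $\nu$ and disjoint closed balls around them. Let $V_1,V_2$ be the complements of these balls. Let $D$ be a large integer. The constants $C$ below do not depend on $D$.

Choose $y_i\in\Gamma$ with $d(e,y_i)=D$ and $(y_i|\omega_i)_e\ge D-C$. If $U_i$ is a small enough ball around $\omega_i$, then all $\eta\in V_i$ and $\xi\in U_i$ satisfy $(\eta|\xi)_e\le C$ and $\beta_\xi(e,y_i)\ge D-C$. Since $\beta_\eta(e,y_i)\ge-D$, formula (\ref{buse}) gives $(\eta|\xi)_{y_i}\le C$. So every line from $V_i$ to $U_i$ passes within distance $C$ of both $e$ and $y_i$.

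Now let $\eta\ne\xi$ be arbitrary (note that $Z(\xi,\xi)$ is empty), and let $\gamma$ be a line from $\eta$ to $\xi$. If $(z^{-1}\eta,z^{-1}\xi)\in V_i\times U_i$, then $z$ and $zy_i$ lie within distance $C$ of $\gamma(t)$ and $\gamma(t\pm D)$ respectively, for some $t$ and some sign. Suppose that $z,z'$ have the same $i$ and the same sign, and that $|\beta_\xi(x,z)-\beta_\xi(x,z')|\le1$. Then their parameters $t$ differ by at most $C$. Hence $z^{-1}z'$ moves both $e$ and $y_i$ by at most $C$. If $D$ is large, the claim follows from (\ref{acyl}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\xi=\lim W_j$, and let $\eta$ be independent of the walk with law $\nu$. Put $Z=Z(\eta,\xi)$ and $b(z)=\beta_\xi(e,z)$. Fix $\delta>0$, to be chosen small in terms of $\varepsilon$.

\medskip
{\em Step 1: the walk approaches $\xi$ with speed $\ell$.}
Since $\nu$ has no atoms, sets of small diameter have uniformly small measure. Hence
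\begin{equation}\label{tau}
 \tau(r):=\sup_{w\in Y\cup\partial Y}\nu\{\omega:(w|\omega)_e\ge r\}\to0\qquad(r\to\infty).
\end{equation}
We have $b(W_j)\approx d(e,W_j)-2(W_j^{-1}|W_j^{-1}\xi)_e$, and $W_j^{-1}\xi$ has law $\nu$ and is independent of $W_j$. By (\ref{tau}) and Theorem \ref{mt}, $b(W_j)/j\to\ell$ in probability. These variables are dominated by the uniformly integrable averages $\frac1j\sum_{i\le j}d(e,g_i)$, so
\begin{equation}\label{speed}
 \E|b(W_j)-\ell j|=o(j).
\end{equation}

\medskip
{\em Step 2: the walk passes close to most points of $Z$.}
For a finite symmetric set $B\subset\Gamma$ containing $e$, let $A_n(z)$ be the event that the walk visits $zB$ and that its last visit occurs before time $n$. Put
$$\mathcal Z_n=\{z\in Z:0\le b(z)\le\ell n\},\qquad\mathcal Z_n'=\{z\in Z:A_n(z)\text{ occurs}\}.$$
We claim that $B$ can be chosen so that
\begin{equation}\label{symdiff}
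 \E\,\#(\mathcal Z_n\triangle\mathcal Z_n')\le2\delta n+o(n).
\end{equation}

Let $z\in\mathcal Z_n$. By Lemma \ref{markers} and (\ref{speed}), the expected number of such $z$ with $b(z)>b(W_n)$ is $o(n)$. Otherwise, as $b(W_0)=0$, we have $b(W_j)\le b(z)\le b(W_{j+1})$ for some $j<n$. Put $d_j=d(W_j,W_{j+1})$. For a given $j$ there are at most $C_0(d_j+C)$ such points, and they satisfy $|\beta_\xi(W_j,z)|\le d_j+C$. Fix $r$ with
$$C_0\,\E[\,d_0+C;\ d_0+C>r\,]\le\delta.$$
The steps with $d_j+C>r$ then contribute at most $\delta n$ points on average. The remaining points lie in the sets
$$Z_j=\{z\in Z:|\beta_\xi(W_j,z)|\le r\},\qquad 0\le j<n.$$
Since $\mu$ is symmetric and $\mu*\nu=\nu$, the pair $(W_j^{-1}\eta,W_j^{-1}\xi)$ has law $\nu\times\nu$. Thus $W_j^{-1}Z_j$ has the same law as $Z_0$, which has at most $C_0(2r+1)$ elements. Choose $B$ with $\E\,\#(Z_0\setminus B)\le\delta$. Apart from another $\delta n$ points on average, we then have $z\in W_jB$, i.e.\ $W_j\in zB$, for some $j<n$. If such a point is not in $\mathcal Z_n'$, then $W_j^{-1}W_k\in B^2$ for some $k\ge n$. By transience, the expected number of these points is at most
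$$\#B\sum_{j<n}\PP(W_k\in B^2\text{ for some }k\ge n-j)=o(n).$$

Conversely, a point of $\mathcal Z_n'\setminus\mathcal Z_n$ lies in $W_jB$ for some $j<n$ with $b(W_j)\notin[C_B,\ell n-C_B]$, where $C_B$ depends only on $B$. By (\ref{speed}) the expected number of these $j$ is $o(n)$. This proves (\ref{symdiff}).

\medskip
{\em Step 3: the choice of weights.}
For $i=1,2$ define a measure $\rho_i$ on $B$ and a bounded function $\psi_i$ on $\partial Y$ by
$$\rho_i(w)=\PP(wW_k\notin B\text{ for all }k\ge1,\ w\xi\in U_i),\qquad\psi_i=\frac{d(\rho_i*\nu)}{d\nu}.$$
We first show that $\psi_i\ge c_*:=\min_i\nu(U_i)/G(e)$, a constant which does not depend on $B$. Decomposing according to the last visit to $B$ and using the symmetry of $G$, we get
$$(\rho_i*G)(x)=\PP\big((xW_k)\text{ visits }B,\ x\xi\in U_i\big)\ge\PP\big((xW_k)\text{ visits }e\big)\,\nu(U_i)\ge c_*G(x).$$
Therefore $\sum_w\rho_i(w)u(w)\ge c_*u(e)$ for every potential $u(w)=\sum_xG(w^{-1}x)f(x)$ with $f\ge0$. The same inequality holds for every non-negative harmonic function $u$, since $u$ is the increasing limit of the potentials $\min(u,kG)$. Applying it to $u(w)=w\nu(E)$ for Borel sets $E$, we obtain $\psi_i\ge c_*$.

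We now approximate $\one_{V_1}/\psi_1$ and $\one_{V_2\setminus V_1}/\psi_2$ in $L^1(\nu)$. This gives Lipschitz functions $a_i:\partial Y\to[0,1/c_*]$, vanishing outside $V_i$, with
$$\|a_1\psi_1+a_2\psi_2-1\|_{L^1(\nu)}\le\delta.$$
For $\zeta,\omega\in\partial Y$ and $z\in\Gamma$ put
$$\Phi_z(\zeta,\omega)=\sum_{i=1,2}a_i(z^{-1}\zeta)\,\one_{U_i}(z^{-1}\omega).$$
Then $0\le\Phi_z\le2/c_*$, and $\Phi_z(\zeta,\omega)=0$ unless $z\in Z(\zeta,\omega)$.

Let $\bar a_i(x)=\int a_i\,d(x\nu)$. The independence of $\eta$, the Markov property at the last visit to $zB$, and the symmetry of $\mu$ give
$$\E[\Phi_z(\eta,\xi);A_n(z)]=\sum_i\bar a_i(z^{-1})\sum_{j=1}^n\sum_{w\in B}\mu^{j-1}(zw)\rho_i(w)=\sum_{j=1}^n\sigma_j(z^{-1}),$$
where $\sigma_j=\sum_i\bar a_i\cdot(\rho_i*\mu^{j-1})$. By martingale convergence, $\bar a_i(W_j)\to a_i(\xi)$ almost surely. Together with (\ref{ratio}) this yields
$$\|\sigma_j-\mu^j\|_1=\E\Big|\frac{\sigma_j(W_j)}{\mu^j(W_j)}-1\Big|\longrightarrow\|a_1\psi_1+a_2\psi_2-1\|_{L^1(\nu)}\le\delta.$$
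Using (\ref{symdiff}) and $\mu^j(z^{-1})=\mu^j(z)$, we conclude that
\begin{equation}\label{approx}
 \sum_z\Big|\E[\Phi_z(\eta,\xi);\,0\le b(z)\le\ell n]-\sum_{j=1}^n\mu^j(z)\Big|\le\Big(1+\frac4{c_*}\Big)\delta n+o(n).
\end{equation}

\medskip
{\em Step 4: the kernel.}
For $\zeta\in\partial Y$ put
$$Q_\zeta(y,z)=\frac1n\int\Phi_z(\zeta,\omega)\,\one\{-2\ell n\le\beta_\omega(y,z)\le-\ell n\}\,d(y\nu)(\omega).$$
By Lemma \ref{markers}, $\sum_zQ_\zeta(y,z)\le C_1:=1+2C_0(\ell+1)/c_*$. Since $y\nu$ is the conditional law of $\xi$ given $W_{2n}=y$,
\begin{equation}\label{row}
 n\,(P^{2n}Q_\zeta)(e,z)=\E[\Phi_z(\zeta,\xi);\,-2\ell n\le\beta_\xi(W_{2n},z)\le-\ell n].
\end{equation}
We make two changes on the right hand side. Each of them costs $o(n)$ in the $\ell^1$ norm with respect to $z$, uniformly in $\zeta$.

First, we replace the condition on $\beta_\xi(W_{2n},z)\approx b(z)-b(W_{2n})$ by $0\le b(z)\le\ell n$. This affects only those $z$ for which $b(z)$ lies in one of two intervals of length at most $2|b(W_{2n})-2\ell n|+C$. So Lemma \ref{markers} and (\ref{speed}) apply.

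Second, we replace $\zeta$ by $\eta$. Let $s>0$. Outside an event of probability at most $2\tau(s)$ we have $(\zeta|\xi)_e\le s$ and $(\eta|\xi)_e\le s$. As Gromov products are non-negative, (\ref{buse}) then shows that $\beta_\zeta(e,z)$ and $\beta_\eta(e,z)$ are at most $2s-b(z)+C$. Another application of (\ref{buse}) gives $(\zeta|\eta)_z\ge b(z)-2s-C$. Since the $a_i$ are Lipschitz,
$$|\Phi_z(\zeta,\xi)-\Phi_z(\eta,\xi)|\le C'\e^{-\kappa(b(z)-2s)}.$$
By Lemma \ref{markers}, the sum of these terms over all $z\in Z(\zeta,\xi)\cup Z(\eta,\xi)$ with $b(z)\ge0$ is bounded independently of $n$ and $\zeta$. The exceptional event contributes at most $C\tau(s)n$. As $s$ is arbitrary, the total cost is $o(n)$.

After these changes, (\ref{row}) becomes the expectation in (\ref{approx}). For small $\delta$ and large $n$ it follows that
$$\sum_z\Big|(P^{2n}Q_\zeta)(x,z)-\frac1n\sum_{j=1}^n\mu^j(x^{-1}z)\Big|\le\frac\varepsilon3$$
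for $x=e$ and all $\zeta$. Since $Q_\zeta(xy,xz)=Q_{x^{-1}\zeta}(y,z)$, the same holds for all $x$.

\medskip
{\em Step 5: truncation.}
Fix $\zeta$, put $L=1+5\,\E|g_1|$, and let $Q(y,z)=Q_\zeta(y,z)\one\{|y^{-1}z|\le Ln\}$. If $|y^{-1}z|>Ln$, then $|x^{-1}y|$ or $|x^{-1}z|$ exceeds $Ln/2$. Hence every row sum of $P^{2n}(Q_\zeta-Q)$ is at most
$$C_1\PP(|W_{2n}|>Ln/2)+\frac\varepsilon3+\frac1n\sum_{j=1}^n\PP(|W_j|>Ln/2).$$
By the law of large numbers this is $\varepsilon/3+o(1)$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, case \textup{(a)}]
Put $\bar\Gamma=\Gamma/N$. Let $\mathcal A$ be the algebra of operators on functions on $\Gamma$ of the form
$$Tf(x)=\sum_{g\in\Gamma}t_g(\bar x)f(xg),\qquad t_g\in\ell^\infty(\bar\Gamma),\quad\sum_g\|t_g\|_\infty<\infty.$$
Each $T\in\mathcal A$ induces an operator $\bar T$ on functions on $\bar\Gamma$. We denote by $|\bar T|$ the operator whose kernel is the modulus of the kernel of $\bar T$. Every bounded kernel of finite range on $\bar\Gamma$ is induced by an element of $\mathcal A$, and $P_\lambda\in\mathcal A$.

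\medskip
{\em A right inverse of $1-P_c$.}
We apply Proposition \ref{key} to the image of $\mu_0$ in $\bar\Gamma$, with $\varepsilon=1/(64C_1)$. Let $c>0$ be small, put $m=m(c)\in(1,2]$, and choose $n$ with
$$4C_1\le m^n\le8C_1.$$
By (\ref{mass}), $n$ is comparable to $1/c$. Let $Q\in\mathcal A$ induce the kernel given by the proposition.

The probability measure $\hat\mu=\mu_c/m$ equals $\sum\alpha_c(1-\alpha_c)^k\pi_k$, where $1-\alpha_c=(1-\alpha)(1+c)$. The geometric distributions with parameters $\alpha$ and $\alpha_c$ have Hellinger affinity $1-O(c^2)$. Their $j$-fold products are therefore at $\ell^1$ distance $O(c\sqrt j)$. The measures $\mu_0^j$ and $\hat\mu^j$ are the corresponding mixtures of the $\pi_{k_1}*\dots*\pi_{k_j}$, so $\|\hat\mu^j-\mu_0^j\|_1=O(\sqrt c)$ for $j\le2n$. With $\hat P=P_c/m$ and
$$D=\hat P^{2n}Q-\frac1n\sum_{j=1}^n\hat P^j$$
we get $\|\bar D\|_{\infty\to\infty}\le2\varepsilon$ for small $c$.

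Now insert $\hat P^j=m^{-j}-m^{-j}(1-P_c)\sum_{i<j}P_c^i$ into the definition of $D$, and put $a=\frac1n\sum_{j=1}^nm^{-j}\ge m^{-n}$. We obtain $S\in\mathcal A$ with
$$(1-P_c)S=1-E,\qquad E=a^{-1}(m^{-2n}Q-D).$$
Here $\|\bar E\|_{\infty\to\infty}\le C_1m^{-n}+2\varepsilon m^n\le\frac12$. Since $\bar Q$ has range at most $Ln$, we also have $\|\bar E\|_{1\to1}\le\e^{Cn}$. These two norms do not change if $\bar E$ is replaced by $|\bar E|$. By interpolation,
\begin{equation}\label{small}
 \big\|\,|\bar E|\,\big\|_{p\to p}\le2^{-1+1/p}\e^{Cn/p}\le\tfrac34
\end{equation}
if $p>c_1/c$ and $c_1$ is large enough.

\medskip
{\em $1-\bar P_c$ is not injective on $\ell^p(\bar\Gamma)$.}
Otherwise it is invertible, by (\ref{small}). By duality and symmetry there is then $u\in\ell^q\subset\ell^2$ with $(1-\bar P_c)u=\delta_e$. For small $c$ Kesten's theorem gives $\|\bar P_c\|_{2\to2}<1$. Hence $u=\sum_jm^j\hat\mu^j$, where $\hat\mu$ is now regarded as a measure on $\bar\Gamma$. Its first moment is bounded uniformly in $c$. So half of the mass of $\hat\mu^j$ lies in a set of at most $\e^{Cj}$ elements, and H\"older's inequality gives
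$$\|u\|_q\ge\tfrac12m^j\e^{-Cj/p}\qquad\text{for all }j.$$
By (\ref{mass}) this is impossible if $p>c_1/c$ and $c_1$ is large enough.

\medskip
{\em The eigenfunctions.}
For a character $\theta$ of $N$ let $\ell^p_\theta$ be the space of functions on $\Gamma$ with $f(vx)=\theta(v)f(x)$ for $v\in N$ and $|f|\in\ell^p(\bar\Gamma)$. Such a function satisfies $f(xv)=\theta(xvx^{-1})f(x)$, and each $v\in N$ has finitely many conjugates. Hence right translation by $v$ differs from the identity by an operator whose norm on $\ell^p_\theta$ tends to zero as $\theta\to1$. Replacing each $g$ by a fixed representative of $gN$ and using dominated convergence, we get
$$\limsup_{\theta\to1}\|T\|_{\ell^p_\theta\to\ell^p_\theta}\le\big\|\,|\bar T|\,\big\|_{p\to p},\qquad T\in\mathcal A.$$
By (\ref{small}), $E_\lambda=1-(1-P_\lambda)S$ therefore has norm at most $7/8$ on $\ell^p_\theta$, for $\lambda$ near $c$ and $\theta$ in a neighborhood $\Theta$ of $1$. Consequently
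$$H_\lambda=1-S(1-E_\lambda)^{-1}(1-P_\lambda)$$
is a projection of $\ell^p_\theta$ onto $\ker(1-P_\lambda)$, with uniformly bounded norm. It is non-zero for $(\lambda,\theta)=(c,1)$.

Let $f_\theta\in\ell^p_\theta$ be supported on a coset $Nx_0$, with $f_\theta(x_0)=1$, and put $u_{\lambda,\theta}=H_\lambda f_\theta$. We can choose $x_0$ and $x_1$ with $u_{c,1}(x_1)\ne0$. The Neumann series shows that each value $u_{\lambda,\theta}(x)$ is continuous in $(\lambda,\theta)$ and analytic in $\lambda$. Using normalized Haar measure, define
$$\varphi_\lambda(x)=\int_\Theta u_{\lambda,\theta}(x)\,d\theta.$$
Then $P_\lambda\varphi_\lambda=\varphi_\lambda$, and $\varphi_c(x_1)\ne0$ if $\Theta$ is small. As $p>2$, Parseval's identity gives
$$\sum_{v\in N}|\varphi_\lambda(vx)|^p\le\Big(\int_\Theta|u_{\lambda,\theta}(x)|^2d\theta\Big)^{p/2}\le\int_\Theta|u_{\lambda,\theta}(x)|^pd\theta.$$
Summing over the cosets, we see that $\varphi_\lambda$ is bounded in $\ell^p(\Gamma)$. Being pointwise analytic, it is analytic with values in $\ell^p(\Gamma)$. Proposition \ref{disc} and Theorem \ref{crit} complete the proof.
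\end{proof}

\subsection{Linear groups}

In this case we imitate Harish-Chandra's integral formula for the spherical functions.

\begin{proof}[Proof of Theorem \ref{main}, case \textup{(b)}]
For $(\lambda,s)$ near $(0,0)$ consider the operator
$$\mathcal L_{\lambda,s}f([v])=\sum_g\mu_\lambda(g)\Big(\frac{\|gv\|}{\|v\|}\Big)^{-s}f([gv])$$
on the H\"older functions of a small exponent $\gamma$ on the projective space. The term belonging to $g$ has norm at most $C|\mu_\lambda(g)|\e^{C(\gamma+|s|)|g|}$. So $\mathcal L_{\lambda,s}$ is analytic in $(\lambda,s)$, by Proposition \ref{disc}.

By Theorem \ref{lepage} and analytic perturbation theory, there are an eigenvalue $k(\lambda,s)$ and an eigenfunction $f_{\lambda,s}$, both analytic, with $k(0,0)=1$ and $f_{0,0}=1$. At the origin we have $\partial_\lambda k=m'(0)=1/\alpha$ and $\partial_sk=-\chi$. Hence the equation $k(\lambda,s)=1$ has an analytic solution
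$$s(\lambda)=\frac\lambda{\alpha\chi}+O(\lambda^2).$$
The function $u_\lambda(v)=\|v\|^{-s(\lambda)}f_{\lambda,s(\lambda)}([v])$ on $\R^d\setminus\{0\}$ satisfies $\sum\mu_\lambda(g)u_\lambda(gv)=u_\lambda(v)$. Since $\mu_\lambda$ is symmetric,
$$\varphi_\lambda(x)=\int_{S^{d-1}}u_\lambda(x^{-1}v)\,dv$$
satisfies $P_\lambda\varphi_\lambda=\varphi_\lambda$. Moreover $\varphi_\lambda(e)\ne0$ for small $\lambda$.

For each $x$ there is a unit vector $v_x$ with $\|x^{-1}v\|\ge\|x^{-1}\|\,|\langle v,v_x\rangle|$ for all $v$. Thus
$$|\varphi_\lambda(x)|\le C\|x^{-1}\|^{-\mathrm{Re}\,s(\lambda)}\qquad\text{if }0\le\mathrm{Re}\,s(\lambda)\le\tfrac12.$$
The set $\{\|g\|\le r\}\subset\SL_d(\R)$ has Haar measure $O(r^{d^2-d})$, so discreteness gives $\sum_{x\in\Gamma}\|x\|^{-d^2}<\infty$. If $c$ is small and $c>2\alpha\chi d^2/p$, then $d^2/p<\mathrm{Re}\,s(\lambda)<\frac12$ for $\lambda$ near $c$. For these $\lambda$ the map $\lambda\mapsto\varphi_\lambda\in\ell^p(\Gamma)$ is bounded and pointwise analytic, hence analytic. Proposition \ref{disc} applies.
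\end{proof}

\subsection{Non-positive curvature and dimension three}

\begin{corollary}\label{npc}
Let $X$ be the universal covering of a compact Riemannian manifold $M$ of non-positive sectional curvature. The following are equivalent.
\begin{itemize}
\item[\textup{(i)}] $M$ is not flat.
\item[\textup{(ii)}] $X$ has property \textup{(E)}.
\item[\textup{(iii)}] $\e^{-t(\Delta_p-c)}$ is subspace chaotic for some $p\in[1,\infty)$ and some $c\in\R$.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{crit} shows that (ii) implies (iii). On euclidean space there is no subspace chaos \cite{JW}, so (iii) implies (i).

Assume (i), and let $X=\R^k\times X_1\times\dots\times X_r$, $r\ge1$, be the de Rham decomposition. We show first that each $X_i$ has property (E). If $X_i$ is symmetric, it has a cocompact lattice by a theorem of Borel. This lattice is Zariski dense, and Theorem \ref{main}\,(b) applies. If $X_i$ is not symmetric, its isometry group is discrete, by Eberlein \cite[Section 4]{Eb}. This group is cocompact, because a subgroup of finite index in $\pi_1(M)$ preserves the factors. By the rank rigidity theorem $X_i$ has rank one, and the group contains a rank one isometry, see \cite{Ba}. It is not virtually cyclic, as $\dim X_i\ge2$. Hence it is acylindrically hyperbolic \cite{Si,Os}, and Theorem \ref{main}\,(a) applies.

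Property (E) passes to products: if $F_1,F_2$ are $L^p$ families at $c/2$, then $F_1(\lambda/2)\otimes F_2(\lambda/2)$ is an $L^p$ family at $c$. Finally, let $F'$ be an $L^p$ family at $c$ on $X_1\times\dots\times X_r$, and let $k\geq1$. For small $\delta$ put
$$F(\lambda)(v,x)=\int_{|\theta|<\delta}\e^{i\langle\theta,v\rangle}F'(\lambda-|\theta|^2)(x)\,d\theta,\qquad v\in\R^k.$$
The Hausdorff--Young and H\"older inequalities give
$$\|F(\lambda)\|_p^p\le C\int_{|\theta|<\delta}\|F'(\lambda-|\theta|^2)\|_p^p\,d\theta,$$
and $F$ is analytic near $c$. It is non-zero because the Fourier transform is injective. Since the heat kernel of a product is the product of the heat kernels, $\e^{-t\Delta}F(\lambda)=\e^{-t\lambda}F(\lambda)$. This proves (ii).
\end{proof}

\begin{corollary}\label{three}
Let $M$ be a compact Riemannian $3$-manifold whose fundamental group is not virtually polycyclic. Then its universal covering has property \textup{(E)}.
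\end{corollary}

\begin{proof}
By Minasyan and Osin \cite[Theorem 2.8]{MO}, either $\pi_1(M)$ or its quotient by an infinite cyclic normal subgroup is acylindrically hyperbolic. The centralizer of such a subgroup has index at most two, so Theorem \ref{main}\,(a) applies.
\end{proof}

\subsection{Arbitrary non-amenable groups}

\begin{theorem}\label{all}
Let $\Gamma$ be a finitely generated non-amenable group and let $2<p<\infty$. Then there are a normal Riemannian covering $X$ of a compact surface, with deck group $\Gamma$, and a number $c>0$, such that $\e^{-t(\Delta_p-c)}$ is subspace chaotic on $L^p(X)$.
\end{theorem}

The next lemma is an analytic counterpart of Bartholdi's converse to the Garden of Eden theorem \cite{Bar}. The idea of placing a Kashin decomposition at each vertex of an expanding graph appears, for finite graphs and another purpose, in \cite{GLR}.

\begin{lemma}\label{kashin}
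Let $\Gamma$ and $p$ be as in Theorem \ref{all}. There are a free $\Gamma$-set $\mathcal E$ with finitely many orbits and a real symmetric $\Gamma$-invariant matrix $A$ on $\mathcal E$, with finitely many non-zero entries in each row, which is onto and not injective on $\ell^p(\mathcal E)$.
\end{lemma}

\begin{proof}
Kashin's theorem (see \cite[Lecture 4]{Ball}) provides, in each dimension $l$, an orthogonal matrix $U$ with $\|v\|_1+\|Uv\|_1\ge\kappa_0\sqrt l\,\|v\|_2$, where $\kappa_0>0$ is an absolute constant. Put $d=2l$. The matrix $O=\left(\begin{smallmatrix}0&U^t\\U&0\end{smallmatrix}\right)$ is symmetric and orthogonal. By H\"older's inequality,
\begin{equation}\label{ka}
 \|v\|_q+\|Ov\|_q\ge\kappa\,d^{1/q-1/2}\|v\|_2,\qquad v\in\C^d,
\end{equation}
with an absolute constant $\kappa>0$. Choose $\eta>0$ with $\delta:=\eta^{1/q-1/2}\le\kappa/8$.

Let $S$ be the set of all words of length $k$ in a finite symmetric generating set. Consider the graph with vertex set $\Gamma$ and edge set $\mathcal E=\Gamma\times S$, where $(x,s)$ joins $x$ to $xs$. At each vertex there are $d=2\#S$ half-edges, which we label equivariantly. By Kesten's theorem there is $r<1$ such that a finite set $B\subset\Gamma$ spans at most $r^k\,\#S\,\#B$ edges. For large $k$, Hall's marriage theorem therefore allows us to mark one half of each edge so that at most $\eta d$ half-edges are marked at each vertex.

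For a function $f$ on the half-edges, let $f_x\in\C^d$ be its restriction to the vertex $x$, and let $f^\circ$ be $f$ times the indicator function of the marked half-edges. By H\"older's inequality,
\begin{equation}\label{marked}
 \|f^\circ\|_q\le\delta\tn f,\qquad\text{where }\tn f=d^{1/q-1/2}\Big(\sum_x\|f_x\|_2^q\Big)^{1/q}.
\end{equation}
Let $O$ act at each vertex. Let $I$ be the operator which copies the value on an edge to its two halves, and put $A=\frac12I^*OI$. Then $\|A\|_{2\to2}\le1$.

Let $g\in\ell^q(\mathcal E)$, $f=Ig$ and $f'=Of$, so that $\tn{f'}=\tn f$. By (\ref{marked}) we have $\|g\|_q=\|f^\circ\|_q\le\delta\tn f$ and $\|f\|_q\le2\delta\tn f$. Hence (\ref{ka}) gives $\|f'\|_q\ge(\kappa-2\delta)\tn f$. The value of $I^*f'$ on an edge is the sum of one marked and one unmarked value of $f'$. Applying (\ref{marked}) to $f'$, we obtain
$$2\|Ag\|_q\ge\|f'\|_q-2\|f'^\circ\|_q\ge(\kappa-4\delta)\tn f\ge4\|g\|_q.$$
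By duality, $A$ is onto on $\ell^p$. If it were also injective, it would be invertible on $\ell^q$. A standard basis vector would then equal $Ag$ with $\|g\|_2\le\|g\|_q\le\frac12$. This contradicts $\|A\|_{2\to2}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
{\em A graph Laplacian.}
Put $d_i=\sum_{j\ne i}|A_{ij}|$ for $i\in\mathcal E$, and choose $c>\max_i(2d_i+|A_{ii}|)$. We define a weighted graph on $V=\mathcal E\times\{\pm1\}$. For $i\ne j$, join $(i,\sigma)$ to $(j,\sigma')$ with weight $|A_{ij}|$ if $\sigma\sigma'A_{ij}<0$. Join $(i,1)$ to $(i,-1)$ with weight $(c+A_{ii}-d_i)/2$.

Let $Lf(v)=\sum_{v'}w_{vv'}(f(v)-f(v'))$ be the Laplacian with these weights $w$. On functions which are odd in $\sigma$ it acts as $c+A$. On even functions its norm is at most $2\max d_i<c$. So $L-c$ is onto and not injective on $\ell^p(V)$. By Lemma \ref{onto}\,(a), we can add finitely many orbits of edges of small weight so that the graph becomes connected and this property persists. Finally, we replace each edge by two oppositely oriented edges of half the weight. Then $\Gamma$ acts freely on vertices and edges.

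\medskip
{\em A surface.}
We thicken the graph, in the spirit of \cite{CC}. All choices are made equivariantly. For each vertex $v$ fix a compact connected surface $\Sigma_v$ of area one. It has a boundary circle of length one, with a product collar, for each edge at $v$. For an edge $e$ of weight $w_e$ we glue in a flat cylinder $C_e$ of circumference one and length $T/w_e$. This gives a connected surface $(X,g_T)$, with area element $dA$, on which $\Gamma$ acts freely and cocompactly.

Let $\rho:X\to(0,1]$ be smooth, $\Gamma$-invariant and equal to one on each $\Sigma_v$. We equip $X$ with the metric $T^{-1}\rho g_T$. Its Laplacian is associated with the form $\mathfrak a(u)=T\int|\nabla u|^2dA$ on $L^2(\rho\,dA)$, where the gradient refers to $g_T$.

Put $Jf=\sum f(v)\one_{\Sigma_v}$. Then $J^*u(v)=\int_{\Sigma_v}u\,dA$ and $J^*J=1$. Let $\tilde Jf$ be the continuous function which equals $f(v)$ on $\Sigma_v$ and is linear along the cylinders. Given $\delta>0$, we choose first $T$ large and then the norms $\|\rho\|_{L^2(C_e,dA)}$ small. We claim that, with $L^2$ norms, we then have
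\begin{gather*}
 \|u-JJ^*u\|^2\le\delta^2\big(\mathfrak a(u)+\|u\|^2\big),\qquad\|\tilde Jf-Jf\|\le\delta\|f\|,\\
 |\mathfrak a(u,\tilde Jf)-\langle LJ^*u,f\rangle|\le\delta\,\mathfrak a(u)^{1/2}\|f\|.
\end{gather*}
For the first estimate we use the Poincar\'e inequality on $\Sigma_v$, together with
$$\int_{C_e}\rho|u|^2dA\le\|\rho\|_{L^2(C_e)}\|u\|_{L^4(C_e)}^2\le C_T\|\rho\|_{L^2(C_e)}\Big(\int_{C_e\cup\Sigma_v}|\nabla u|^2dA+\int_{\Sigma_v}|u|^2dA\Big),$$
where $v$ is an endpoint of $e$. The second estimate is clear. For the third, let $u_{e,v}$ be the mean of $u$ over the circle $C_e\cap\Sigma_v$. Then
$$\mathfrak a(u,\tilde Jf)=\sum_{e=(v,v')}w_e(u_{e,v}-u_{e,v'})\overline{(f(v)-f(v'))},$$
and the trace and Poincar\'e inequalities give $|u_{e,v}-J^*u(v)|^2\le C\int_{\Sigma_v}|\nabla u|^2dA$, with $C$ independent of $T$. This proves the claim.

Let $K=(1+\Delta)^{-1}$, $K_0=J(1+L)^{-1}J^*$ and $u=K\phi$, so that $\mathfrak a(u)+\|u\|^2\le\|\phi\|^2$. Testing the equation for $u$ against $\tilde Jf$ gives $\|(1+L)J^*u-J^*\phi\|\le3\delta\|\phi\|$. Hence $\|K-K_0\|_{2\to2}\le4\delta$. Both operators are contractions on $L^\infty$, and by interpolation
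$$\|K-K_0\|_{p\to p}\le2(4\delta)^{2/p}.$$
On $L^p=J\ell^p(V)\oplus\ker J^*$, the operator $K_0-(1+c)^{-1}$ is the direct sum of $(1+L)^{-1}-(1+c)^{-1}$ and a non-zero scalar. It therefore satisfies the assumptions of Lemma \ref{onto}, with a constant which does not depend on $T$ or $\rho$. For small $\delta$ it follows that $K-(1+c)^{-1}$ is onto and not injective on $L^p$. Part (b) of the lemma, with $z=(1+\lambda)^{-1}-(1+c)^{-1}$, gives an $L^p$ family at $c$. Theorem \ref{crit} completes the proof.
\end{proof}

\subsection{Comparison with small exponents and groups of subexponential growth}

We close with some restrictions which follow from known results. Let $\lambda_0$ be the bottom of the $L^2$ spectrum of $X$.

\begin{proposition}
Let $\Gamma$ be a discrete cocompact group of isometries of $X$, let $1\le p<\infty$ and $c\in\R$. The semigroup $\e^{-t(\Delta_p-c)}$ is not subspace chaotic in each of the following cases:
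\begin{itemize}
\item[\textup{(a)}] $p\le2$;
\item[\textup{(b)}] $\Gamma$ has subexponential growth;
\item[\textup{(c)}] $p>2$ and $c<2\lambda_0/p$.
\end{itemize}
\end{proposition}

\begin{proof}
In case (a) every eigenfunction of $\Delta_p$ lies in $L^2(X)$. In case (b) the spectrum does not depend on $p$, by Sturm's theorem \cite{St}. In both cases all eigenvalues are real. Expanding a periodic orbit in a Fourier series, we see that every periodic point is fixed, and this excludes subspace chaos. In case (c) interpolation gives $\|\e^{-t\Delta_p}\|\le\e^{-2\lambda_0t/p}$, so all orbits of the shifted semigroup tend to zero.
\end{proof}

For non-amenable coverings $\lambda_0>0$ by Brooks' theorem \cite{Br}. Thus the lower bound $c_1/p$ in Theorem \ref{main} has the correct order of magnitude. Nor can subspace chaos be replaced by chaos in that theorem. Indeed, $\Gamma$ also acts cocompactly on $X\times\R/2\pi\Z$. The functions $f(x)\e^{i\vartheta}$ form the range of a bounded projection which commutes with the semigroup, and their orbits tend to zero if $c<1$. For such $c$ there is no dense orbit.

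\end{document}
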